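\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\newtheorem{conjecture}{Conjecture}

\newcommand{\C}{\mathbb C}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\B}{\mathcal B}
\newcommand{\RR}{\mathcal R}
\newcommand{\fa}{\mathfrak a}
\newcommand{\bp}{\bar\partial}
\newcommand{\ip}[2]{(#1,#2)}
\newcommand{\step}[1]{\par\smallskip\noindent\emph{#1}\ }
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\divg}{div}
\DeclareMathOperator{\adj}{adj}

\begin{document}

\title[Threefolds locally conformal to zero holomorphic sectional curvature]
{Hermitian threefolds locally conformal to metrics of zero holomorphic sectional curvature}
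\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen and Zheng proved that a compact Hermitian threefold with zero Chern holomorphic sectional curvature is Chern flat. We classify the compact Hermitian threefolds that are only locally conformal to metrics of zero holomorphic sectional curvature. Up to a global conformal change, they are certain locally symmetric K\"ahler threefolds, Hopf threefolds, and balanced threefolds uniformized by domains in $\CP^3$ attached to Hermitian forms on $\Lambda^2\C^4$. The last family contains all compact non-K\"ahler Chern flat threefolds, and also nonflat non-K\"ahler metrics on $\CP^3$. As an application we determine the threefolds with vanishing mixed curvature that are not locally conformally K\"ahler. The proof rests on a conformally invariant integral inequality for the trace-free torsion. It needs no analysis of curvature ranks, and it gives a short proof of the theorem of Chen and Zheng.
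\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and statement of results}\label{intro}

Write $H$ for the holomorphic sectional curvature of the Chern connection of a Hermitian metric. The starting point of this article is the following well-known problem.

\begin{conjecture}\label{conj1}
A compact Hermitian manifold with $H\equiv c$ is K\"ahler if $c\ne0$, and Chern flat if $c=0$.
\end{conjecture}

Surfaces were treated by Balas--Gauduchon \cite{BG} and Apostolov--Davidov--Mu\v{s}karov \cite{ADM}, and locally conformally K\"ahler manifolds by Chen--Chen--Nie \cite{CCN} and Huang--Wan \cite{HW}. For $c\neq0$, Qin and Tian \cite{QT} settled dimension three, and Wang and Zheng \cite{WZ} have now settled all dimensions.

The case $c=0$ depends on the dimension. Under the stronger assumption of zero real bisectional curvature, flatness is due to Zhou--Zheng \cite{ZZ} for threefolds and to Tang \cite{Tang} in general. For $H=0$ in dimension three, Chen and Li \cite{CL} proved flatness of balanced metrics, and Chen and Zheng \cite{CZ} proved it for all metrics. Qin and Tian \cite{QT} found counterexamples in every dimension $n\geq7$. Dimensions four to six are open, and we do not settle them here.

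We strengthen the theorem of \cite{CZ} within dimension three. We ask only that each point have a neighborhood on which some conformal multiple of $g$ has $H=0$. By \eqref{eq:conf} below, this holds if and only if
\begin{equation}\label{eq:hyp0}
H(X)=\frac{\alpha(X,\bar X)}{|X|^2},\qquad 0\neq X\in T^{1,0}M,
\end{equation}
for a Hermitian tensor $\alpha$ whose associated real $(1,1)$-form is closed. We then say that $\alpha$ is closed. No assumption is made on its sign or on its cohomology class.

A new family of models appears. Let $G$ be a Hermitian form on $\Lambda^2\C^4$, of any rank and signature. Let $\Omega_G\subset\CP^3$ be the open set of points $[x]$ such that $G$ is positive definite on the three-dimensional space $x\wedge\C^4$. On $\Omega_G$ define the Hermitian metric
\begin{equation}\label{eq:model}
g_G=\frac{G(x\wedge dx,\,x\wedge dx)}{\det\bigl(G(x\wedge v_i,\,x\wedge v_j)\bigr)_{1\le i,j\le3}},
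\qquad\text{where }\det(x,v_1,v_2,v_3)=1.
\end{equation}
The denominator does not depend on the choice of the $v_i$. Numerator and denominator are both multiplied by $|c|^4$ when $x$ is replaced by $cx$, so $g_G$ is well defined.

\begin{theorem}\label{thm1}
A compact connected Hermitian threefold $(M^3,g)$ is locally conformal to metrics with $H=0$ if and only if, after a global conformal change, one of the following holds.
\begin{enumerate}
\item[(i)] The metric is K\"ahler, and its universal cover is a complex space form or a product of two complex space forms of holomorphic sectional curvatures $c$ and $-c$.
\item[(ii)] $M$ is a Hopf threefold, with universal cover $(\C^3\setminus\{0\},\,|dz|^2/|z|^2)$.
\item[(iii)] The metric is balanced and non-K\"ahler, and its universal cover is holomorphically isometric to the universal cover of a component of $(\Omega_G,g_G)$ for some $G$.
\end{enumerate}
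\end{theorem}

In (iii) the metric is Chern flat exactly when $G$ has rank three. Every positive definite $G$ gives a metric on $\CP^3$, which is in general not K\"ahler; further examples are given in \S\ref{sec:conclusion}.

The proof allows an additional scalar term. We shall work throughout with the condition
\begin{equation}\label{eq:hyp}
H(X)=\frac{\alpha(X,\bar X)}{|X|^2}+\lambda,\qquad \alpha\text{ closed},\quad\lambda\in C^\infty(M,\mathbb R).
\end{equation}

\begin{theorem}\label{thm2}
If a compact connected Hermitian threefold satisfies \eqref{eq:hyp} with $\lambda\le0$ and $\lambda\not\equiv0$, then it is locally conformally K\"ahler.
\end{theorem}

The case $\alpha=0$ of Theorem~\ref{thm1} gives back the main result of \cite{CZ}, which is not used in our proof.

\begin{corollary}[Chen--Zheng]\label{cor:flat}
A compact Hermitian threefold with $H\equiv0$ is Chern flat.
\end{corollary}

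The first Chern--Ricci tensor $\rho$ is closed. Hence Theorem~\ref{thm1} applies when the mixed curvature $a\rho(X,\bar X)/|X|^2+bH(X)$ vanishes and $b\neq0$. This curvature was introduced by Chu, Lee and Tam \cite{CLT} for K\"ahler metrics; see \cite{TangMixed} for the Hermitian setting.

\begin{corollary}\label{cor:mixed}
Let $(M^3,g)$ be compact, connected and not locally conformally K\"ahler, and let $\mu\in\mathbb R$. Then $H(X)=\mu\,\rho(X,\bar X)/|X|^2$ for all $X\ne0$ if and only if
\begin{itemize}
\item $g$ is Chern flat, in the case $\mu\ne\frac13,\frac12$;
\item $g$ is globally conformal to a Chern flat metric, in the case $\mu=\frac13$;
\item $g$ is itself as in Theorem~\ref{thm1}\,{\rm(iii)}, in the case $\mu=\frac12$.
\end{itemize}
\end{corollary}

Here is an outline of the proof, and of what it takes from \cite{CZ}. Let $\tau$ be the trace-free part of the Chern torsion. Chen and Zheng found a scalar function $\psi$ that satisfies a differential inequality, and they tested this inequality against the negative part of $\psi$. We extend their identity to \eqref{eq:hyp} in conformally covariant form. It shows that either $\psi\geq0$, or $\tau$ satisfies a strong first-order system.

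They also integrated the Bochner formula for $|\tau|^2$ against the weight $|\tau|^2$. This leaves a Ricci term with no sign, and most of \cite{CZ} is a case analysis that controls this term. Our new observation is that the Bochner formula is a sum of two divergence identities, one for each type of derivative of $\tau$. If these are combined in the ratio $3:2$, the Ricci term cancels, and the extra gradient terms can be absorbed. Thus $\psi\geq0$ forces $\tau=0$. In the remaining case we integrate the first-order system, which leads to the metrics $g_G$.

Section~\ref{sec:prelim} sets up the local calculus and \S\ref{sec:integral} proves the two main identities. The case $\tau\not\equiv0$ is treated in \S\ref{sec:model}. The proofs are completed in \S\ref{sec:conclusion}.

\section{Preliminaries}\label{sec:prelim}

Let $(M^3,g)$ be a connected Hermitian threefold and $E=T^{1,0}M$. Let $\nabla$, $T$, $R$ be the Chern connection, torsion and curvature, with the conventions of \cite{CZ}. In a unitary frame,
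\[
T(e_i,e_k)=T^\ell_{ik}e_\ell,\qquad R(e_i,\bar e_j)e_k=R_{i\bar jk\bar\ell}\,e_\ell,\qquad
\eta_i=T^k_{ki},\qquad \rho_{i\bar j}=R_{i\bar jk\bar k}.
\]
Repeated indices are summed. Norms and Hermitian products $\ip{\cdot}{\cdot}$ of tensors are sums over all unitary components. For a matrix we write $X^*_{i\bar j}=\overline{X_{j\bar i}}$ and $X_\pm=\frac12(X\pm X^*)$. We use the standard Bianchi identities
\begin{gather}
\nabla_{\bar j}T^\ell_{ik}=R_{k\bar ji\bar\ell}-R_{i\bar jk\bar\ell},\qquad
\nabla_pR_{i\bar jk\bar\ell}-\nabla_iR_{p\bar jk\bar\ell}=T^r_{ip}R_{r\bar jk\bar\ell},\label{eq:bianchi}\\
\nabla_pT^p_{ik}=\nabla_i\eta_k-\nabla_k\eta_i+T^r_{ik}\eta_r,\label{eq:bianchi3}
\end{gather}
and, on compact $M$, the divergence formula $\int_M\nabla_{\bar p}V_p=\int_M\bar\eta_pV_p$; see \cite[\S\S2--3]{CZ}.

Put $\theta=\eta/2$, and define the trace-free torsion $\tau$ and its squared norm $t$ by
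\[
T^\ell_{ik}=\tau^\ell_{ik}+\delta_{i\ell}\theta_k-\delta_{k\ell}\theta_i,\qquad t=|\tau|^2.
\]
The metric is balanced if and only if $\theta=0$. It is locally conformally K\"ahler if and only if $\tau=0$, because in dimension three the equation $d\omega=-(\theta+\bar\theta)\wedge\omega$ forces $\theta+\bar\theta$ to be closed.

\emph{From now on we assume \eqref{eq:hyp}.} The sign of $\lambda$ plays no role before Proposition~\ref{prop:dichotomy}. Set
\[
A_{i\bar j}=\alpha_{i\bar j}+\lambda\delta_{ij},\qquad
\RR_{i\bar jk\bar\ell}=R_{i\bar jk\bar\ell}-A_{i\bar j}\delta_{k\ell},\qquad
\phi_{i\bar j}=\nabla_{\bar j}\theta_i-A_{i\bar j}.
\]
Under $\tilde g=e^fg$ the Christoffel symbols in holomorphic coordinates become $\Gamma^\ell_{ik}+f_i\delta^\ell_k$. Hence
\begin{equation}\label{eq:conf}
\tilde\theta=\theta-\partial f,\qquad \tilde\alpha_{i\bar j}=\alpha_{i\bar j}-f_{i\bar j},\qquad
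\tilde\lambda=e^{-f}\lambda,\qquad\tilde\rho_{i\bar j}=\rho_{i\bar j}-3f_{i\bar j}.
\end{equation}
The $E$-valued tensors $\tau$, $\nabla'\tau-\theta\otimes\tau$ and $\RR_{i\bar jk}{}^\ell$ are unchanged.

Since $\RR(X,\bar X,X,\bar X)=0$, polarization gives
\[
\RR=K+Q+Q^*,\qquad Q^*_{i\bar jk\bar\ell}=\overline{Q_{j\bar i\ell\bar k}}.
\]
Here $K$ is skew in $i,k$ and in $j,\ell$, so it is a Hermitian form on $\Lambda^2E$. The tensor $Q$ is skew in $i,k$ and symmetric in $j,\ell$. Define
\[
\kappa_{i\bar j}=K_{i\bar jr\bar r},\qquad\gamma_{i\bar j}=Q_{i\bar jr\bar r},\qquad
\sigma=\tr\kappa,\qquad Z=3\kappa-\sigma I-\gamma.
\]
The matrix $\kappa$ is Hermitian, while $\gamma$ and $Z$ are trace-free. The four contractions of $\RR$ are
\begin{equation}\label{eq:ricci}
\begin{aligned}
\RR_{i\bar jr\bar r}&=(\kappa+2\gamma_+)_{i\bar j},&\qquad
\RR_{r\bar ri\bar j}&=(\kappa-2\gamma_+)_{i\bar j}=:\varrho_{i\bar j},\\
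\RR_{r\bar ji\bar r}&=(-\kappa-2\gamma_-)_{i\bar j},&
\RR_{i\bar rr\bar j}&=(-\kappa+2\gamma_-)_{i\bar j}.
\end{aligned}
\end{equation}
We write
\begin{equation}\label{eq:Q0}
Q_{i\bar jk\bar\ell}=Q^0_{i\bar jk\bar\ell}+\tfrac13\bigl(\gamma_{i\bar j}\delta_{k\ell}+\gamma_{i\bar\ell}\delta_{kj}-\gamma_{k\bar j}\delta_{i\ell}-\gamma_{k\bar\ell}\delta_{ij}\bigr),
\end{equation}
so that all traces of $Q^0$ vanish. Finally, for a matrix $X$ put
\[
B(X)=\tau^r_{ik}\overline{\tau^s_{ik}}X_{r\bar s},\qquad(\tau\cdot X)_i=\tau^r_{ik}X_{r\bar k}.
\]
The functional $B$ is given by a semipositive matrix of trace $t$. Therefore $B(I)=t$, $\re B(X)=B(X_+)$ and $|B(X)|\le t|X|$.

The next lemma collects the algebra that is special to dimension three.

\begin{lemma}\label{lem:algebra}
There is a symmetric matrix $\B$ with $\tau^\ell_{ik}=\varepsilon_{ika}\B_{a\ell}$, where $\varepsilon$ is the alternating symbol. Moreover,
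\begin{gather}
2X_{i\bar r}\tau^\ell_{rk}\overline{\tau^\ell_{ik}}=t\tr X-B(X)\quad\text{for every matrix }X,\label{eq:AB}\\
K_{i\bar jk\bar\ell}=\kappa_{i\bar j}\delta_{k\ell}+\kappa_{k\bar\ell}\delta_{ij}-\kappa_{i\bar\ell}\delta_{kj}-\kappa_{k\bar j}\delta_{i\ell}
-\tfrac\sigma2(\delta_{ij}\delta_{k\ell}-\delta_{i\ell}\delta_{kj}).\label{eq:K}
\end{gather}
\end{lemma}
\begin{proof}
The matrix $\B$ exists because $\tau$ is skew in $i,k$, and it is symmetric because $\tau$ is trace-free. We have $t=2|\B|^2$ and $B(X)=2\B_{ar}\overline{\B_{as}}X_{r\bar s}$. Now \eqref{eq:AB} follows from $\varepsilon_{rka}\varepsilon_{ikb}=\delta_{ri}\delta_{ab}-\delta_{rb}\delta_{ai}$.

For any Hermitian $\kappa$, the right side of \eqref{eq:K} has the symmetries of $K$ and has trace $\kappa$. So $K\mapsto\kappa$ is a surjection between real vector spaces of dimension nine, and \eqref{eq:K} is its inverse.
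\end{proof}

To keep $\theta$ out of the formulas, we assign to each tensor a \emph{weight} $(a,b)$ and set
\[
U_{,p}=\nabla_pU-a\theta_pU,\qquad U_{,\bar p}=\nabla_{\bar p}U-b\bar\theta_pU.
\]
These derivatives are denoted by $D'U$ and $D''U$, and have weights $(a+1,b)$ and $(a,b+1)$. Weights add under products, are unchanged by contraction, and are exchanged by conjugation. The Leibniz rule holds. We give $\tau$ weight $(1,0)$, and we give $\RR$, $A$, $\phi$ and $\lambda$ weight $(1,1)$. The two-form
\[
w_{ik}=(\partial\theta)_{ik}=\nabla_i\theta_k-\nabla_k\theta_i+\tau^r_{ik}\theta_r
\]
has weight $(2,0)$. For a $(1,0)$-form $V$ with a weight, put $\divg V=\re V_{p,\bar p}$. For a real function $u$ of weight $(1,1)$, put $\Delta u=\divg D'u$. On compact $M$ the divergence formula reads
\begin{equation}\label{eq:stokes}
\int_M\divg V=0\qquad\text{if $V$ has weight }(3,2).
\end{equation}

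Expanding the definitions gives
\[
U_{,\bar qp}-U_{,p\bar q}=R(e_p,\bar e_q)U+\bigl(a\nabla_{\bar q}\theta_p-b\,\overline{\nabla_{\bar p}\theta_q}\bigr)U.
\]
We need this only when $U=\tau$, or when $U$ is a matrix $X_{i\bar j}$ of weight $(1,1)$. In both cases the terms containing $A$ cancel, so that
\begin{equation}\label{eq:comm}
U_{,\bar qp}-U_{,p\bar q}=\RR(e_p,\bar e_q)U+(a\phi-b\phi^*)_{p\bar q}\,U.
\end{equation}

For a matrix $X$ of weight $(1,1)$ define
\[
(\partial X)_{ik\bar j}=X_{k\bar j,i}-X_{i\bar j,k}+\tau^r_{ik}X_{r\bar j},\qquad(\delta X)_i=X_{i\bar k,k}.
\]
In holomorphic coordinates the first tensor is $\partial_iX_{k\bar j}-\partial_kX_{i\bar j}$. Its trace is
\begin{equation}\label{eq:tracecurl}
(\partial X)_{ik\bar k}=(\tr X)_{,i}-(\delta X)_i+(\tau\cdot X)_i.
\end{equation}
Since $\alpha$ is closed, the tensor $\fa=\partial A$ satisfies
\begin{equation}\label{eq:a}
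\fa_{ik\bar j}=\lambda_{,i}\delta_{kj}-\lambda_{,k}\delta_{ij}+\lambda\tau^j_{ik},\qquad
\fa_{ik\bar k}=2\lambda_{,i},\qquad\ip{\fa}{\tau}=\lambda t.
\end{equation}

\begin{lemma}\label{lem:differential}
One has $\phi=\kappa+\gamma$, and
\begin{gather}
\tau^\ell_{ik,\bar j}=-2(K+Q)_{i\bar jk\bar\ell}+\phi_{i\bar j}\delta_{k\ell}-\phi_{k\bar j}\delta_{i\ell},\label{eq:first}\\
\tau^\ell_{ik,\bar k}=Z_{i\bar\ell},\qquad|D''\tau|^2=4|Q^0|^2+\tfrac43|Z|^2,\qquad\tau^p_{ik,p}=w_{ik},\label{eq:norm}\\
\RR_{i\bar jk\bar\ell,p}-\RR_{p\bar jk\bar\ell,i}=\tau^r_{ip}\RR_{r\bar jk\bar\ell}+\fa_{ip\bar j}\delta_{k\ell},\label{eq:second}\\
\partial\gamma=-2\fa,\qquad\partial\kappa=D''w+\fa,\qquad\partial\gamma^*=-D''w-2\fa.\label{eq:curls}
\end{gather}
\end{lemma}
\begin{proof}
Substituting the definitions of $\tau$ and $\RR$ in \eqref{eq:bianchi} gives \eqref{eq:first} and \eqref{eq:second}. The trace of \eqref{eq:first} over $k,\ell$ is $\phi=\kappa+\gamma$. Inserting \eqref{eq:Q0} and \eqref{eq:K} in \eqref{eq:first}, we get
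\[
\tau^\ell_{ik,\bar j}=-2Q^0_{i\bar jk\bar\ell}+\tfrac23(Z_{i\bar\ell}\delta_{kj}-Z_{k\bar\ell}\delta_{ij})-\tfrac13(Z_{i\bar j}\delta_{k\ell}-Z_{k\bar j}\delta_{i\ell}).
\]
This proves the first two formulas of \eqref{eq:norm}. The third is \eqref{eq:bianchi3}.

In holomorphic coordinates $\nabla_{\bar j}\theta_i=\partial_{\bar j}\theta_i$. Therefore $\partial(\phi+A)=D''w$ and $\partial(\phi^*+A)=0$. Also $\rho=\kappa+\gamma+\gamma^*+3A$ is closed. Thus
\[
\partial(\kappa+\gamma)=D''w-\fa,\qquad\partial(\kappa+\gamma^*)=-\fa,\qquad\partial(\kappa+\gamma+\gamma^*)=-3\fa,
\]
which is equivalent to \eqref{eq:curls}.
\end{proof}

We record the contraction $j=p$ of \eqref{eq:second}:
\begin{equation}\label{eq:contracted}
\RR_{i\bar pk\bar\ell,p}=\varrho_{k\bar\ell,i}+\tau^r_{ip}\RR_{r\bar pk\bar\ell}+2\lambda_{,i}\delta_{k\ell}.
\end{equation}

\section{The integral identities}\label{sec:integral}

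Introduce three $(1,0)$-forms of weight $(2,1)$ and one real function:
\[
\xi_p=\ip{\tau_{,p}}{\tau},\qquad\zeta_p=\ip{\tau}{\tau_{,\bar p}},\qquad U_p=w_{ik}\overline{\tau^p_{ik}},\qquad
\beta=\re\bigl(w_{ik,\bar j}\overline{\tau^j_{ik}}\bigr).
\]
Note that $D't=\xi+\zeta$.

\begin{lemma}\label{lem:div}
For every matrix $X$ of weight $(1,1)$,
\begin{equation}\label{eq:divX}
\divg(\tau\cdot X)=\re\bigl\{-\tr(ZX)+\tfrac12\ip{\partial X^*}{\tau}-\tfrac12B(X)\bigr\}.
\end{equation}
Furthermore,
\begin{align}
\divg\zeta&=|D''\tau|^2-2\beta-5\lambda t+2B(\kappa-\gamma_+),\label{eq:divzeta}\\
\divg\xi&=|D'\tau|^2-2\beta-5\lambda t+2B(\gamma_+),\label{eq:divxi}\\
\divg U&=|w|^2+\beta.\label{eq:divU}
\end{align}
\end{lemma}
\begin{proof}
By \eqref{eq:norm}, $\tau^r_{ik,\bar i}X_{r\bar k}=-\tr(ZX)$. Skew-symmetry in $i,k$ gives
\[
\tau^r_{ik}X_{r\bar k,\bar i}=\tfrac12\tau^r_{ik}\,\overline{(X^*_{k\bar r,i}-X^*_{i\bar r,k})}=\tfrac12\ip{\tau}{\partial X^*}-\tfrac12B(X).
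\]
This proves \eqref{eq:divX}. Formula \eqref{eq:divU} follows from $\tau^p_{ik,p}=w_{ik}$.

By the Leibniz rule,
\[
\divg\zeta=|D''\tau|^2+\re\ip{\tau_{,\bar pp}}{\tau},\qquad
\divg\xi=|D'\tau|^2+\re\ip{\tau_{,p\bar p}}{\tau}.
\]
Terms containing $\delta_{k\ell}$ or $\delta_{i\ell}$ are orthogonal to $\tau^\ell_{ik}$. Hence \eqref{eq:first} and \eqref{eq:contracted} give
\[
\ip{\tau_{,\bar pp}}{\tau}=-2\RR_{i\bar pk\bar\ell,p}\overline{\tau^\ell_{ik}}
=-\ip{\partial\varrho}{\tau}+B(\varrho)-2J,\qquad
J=\tau^r_{ip}\RR_{r\bar pk\bar\ell}\overline{\tau^\ell_{ik}}.
\]
By \eqref{eq:curls}, $\partial\varrho=2D''w+5\fa$, so $\re\ip{\partial\varrho}{\tau}=2\beta+5\lambda t$. Relabeling indices shows that $\bar J=\tau^r_{ip}\RR_{k\bar\ell r\bar p}\overline{\tau^\ell_{ik}}$. The exchange of the two index pairs fixes $K$ and changes the sign of $Q+Q^*$. Using \eqref{eq:K} and then \eqref{eq:AB}, we find
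\[
\re J=\tau^r_{ip}K_{r\bar pk\bar\ell}\overline{\tau^\ell_{ik}}
=-B(\kappa)-\tfrac12\bigl(t\sigma-B(\kappa)\bigr)+\tfrac12\sigma t=-\tfrac12B(\kappa).
\]
Since $\varrho+\kappa=2(\kappa-\gamma_+)$, this proves \eqref{eq:divzeta}.

Finally, \eqref{eq:comm} and $\tr\phi=\sigma$ give
\[
\tau^\ell_{ik,\bar pp}-\tau^\ell_{ik,p\bar p}=\varrho_{r\bar\ell}\tau^r_{ik}-\varrho_{i\bar r}\tau^\ell_{rk}-\varrho_{k\bar r}\tau^\ell_{ir}+\sigma\tau^\ell_{ik}.
\]
By \eqref{eq:AB} and $\tr\varrho=\sigma$, the product of the right side with $\tau$ is $2B(\varrho)=2B(\kappa)-4B(\gamma_+)$. Subtracting it from the value of $\re\ip{\tau_{,\bar pp}}{\tau}$ found above proves \eqref{eq:divxi}.
\end{proof}

Both of the next two propositions use the same combination of \eqref{eq:divzeta} and \eqref{eq:divxi}. Because $3\kappa-\gamma_+=Z_++\sigma I$, it reads
\begin{equation}\label{eq:key}
\divg\bigl(\zeta+\tfrac23\xi\bigr)=|D''\tau|^2+\tfrac23|D'\tau|^2-\tfrac{10}3\beta-\tfrac{25}3\lambda t+\tfrac23\bigl(B(Z_+)+\sigma t\bigr).
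\end{equation}
The trace-free Ricci curvature enters here only through $Z$, which is controlled by $|D''\tau|^2$.

For $\alpha=0$ and $\lambda=0$, the following identity is \cite[Proposition~2]{CZ}.

\begin{proposition}\label{prop:scalar}
The function $\psi=\sigma-5\lambda-\frac12t$, of weight $(1,1)$, satisfies
\begin{equation}\label{eq:scalar}
-\Delta\psi=3|Q^0|^2+\tfrac12|D'\tau|^2-\tfrac{15}4\lambda t.
\end{equation}
\end{proposition}
\begin{proof}
\step{Step 1. The gradient of $\sigma$.}
By \eqref{eq:first}, $\zeta_k=-2\tau^r_{ip}(K+Q^*)_{k\bar ir\bar p}$. By \eqref{eq:K}, $\tau^r_{ip}K_{k\bar ir\bar p}=2(\tau\cdot\kappa)_k$. Since $Q$ is symmetric in its barred indices,
\[
\tau^r_{ip}\RR_{r\bar pk\bar i}=\tau^r_{ip}(K-Q^*)_{k\bar ir\bar p}=4(\tau\cdot\kappa)_k+\tfrac12\zeta_k.
\]
Set $\ell=i$ in \eqref{eq:contracted} and use \eqref{eq:ricci}. This gives
\[
\delta\gamma^*-\delta\kappa=2\,\tau\cdot\kappa+\tfrac14\zeta+D'\lambda.
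\]
Next apply \eqref{eq:tracecurl} and \eqref{eq:a} to $\partial(\kappa+\gamma^*)=-\fa$ and to $\partial\gamma=-2\fa$:
\begin{equation}\label{eq:deltagamma}
\delta\gamma^*+\delta\kappa=D'\sigma+\tau\cdot(\kappa+\gamma^*)+2D'\lambda,\qquad\delta\gamma=\tau\cdot\gamma+4D'\lambda.
\end{equation}
Eliminating $\delta\kappa$, we obtain
\begin{equation}\label{eq:grad}
D'(\sigma+3\lambda)=2\delta\gamma^*-\tau\cdot(3\kappa+\gamma^*)-\tfrac14\zeta.
\end{equation}

\step{Step 2. A commutator.}
For a matrix $X$ of weight $(1,1)$, formulas \eqref{eq:comm} and \eqref{eq:ricci} give
\[
X_{i\bar j,\bar ij}-X_{i\bar j,j\bar i}
=-\RR_{j\bar ii\bar r}X_{r\bar j}+\RR_{j\bar ir\bar j}X_{i\bar r}+2\tr(\gamma_-X)=-2\tr(\gamma_-X).
\]
Take $X=\gamma^*=\gamma_+-\gamma_-$. The real part of the left side is $\divg\delta\gamma-\divg\delta\gamma^*$, and that of the right side is $-2|\gamma_-|^2$. Hence $\divg\delta\gamma^*=\divg\delta\gamma+2|\gamma_-|^2$.

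\step{Step 3. The divergence.}
Take the divergence of \eqref{eq:grad}, using Step~2 and the second equation in \eqref{eq:deltagamma}:
\[
\Delta(\sigma-5\lambda)=\divg(\tau\cdot X)+4|\gamma_-|^2-\tfrac14\divg\zeta,\qquad X=2\gamma-\gamma^*-3\kappa.
\]
Here $X=-Z_+-\sigma I+3\gamma_-$ and $Z=Z_+-\gamma_-$. Thus $-\re\tr(ZX)=|Z_+|^2-3|\gamma_-|^2$. Also $\partial X^*=-5(D''w+\fa)$ by \eqref{eq:curls}. So \eqref{eq:divX} yields
\[
\Delta(\sigma-5\lambda)=|Z|^2-\tfrac52(\beta+\lambda t)+\tfrac12\bigl(B(Z_+)+\sigma t\bigr)-\tfrac14\divg\zeta.
\]
Subtract $\frac12\Delta t=\frac12\divg(\xi+\zeta)$. The divergence terms combine to $-\frac34\divg(\zeta+\frac23\xi)$, and \eqref{eq:key} gives
\[
\Delta\psi=|Z|^2-\tfrac34|D''\tau|^2-\tfrac12|D'\tau|^2+\tfrac{15}4\lambda t.
\]
By \eqref{eq:norm}, this is \eqref{eq:scalar}.
\end{proof}

\begin{proposition}\label{prop:estimate}
If $M$ is compact, then
\begin{equation}\label{eq:estimate}
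\int_Mt^2\bigl(\tfrac14t+\tfrac23\psi-5\lambda\bigr)\le0.
\end{equation}
\end{proposition}
\begin{proof}
Put $V=\zeta+\frac23\xi+\frac{10}3U$. By \eqref{eq:key} and \eqref{eq:divU},
\[
\divg V=\tfrac23|D'\tau|^2+\tfrac{10}3|w|^2+\mathcal E,\qquad
\mathcal E=|D''\tau|^2+\tfrac23B(Z_+)+\tfrac23\sigma t-\tfrac{25}3\lambda t.
\]
The form $tV$ has weight $(3,2)$, so \eqref{eq:stokes} gives
\[
0=\int_M\bigl(t\divg V+\re\ip{V}{\xi+\zeta}\bigr).
\]
By the Cauchy--Schwarz inequality, $|\xi|^2\le t|D'\tau|^2$ and $|U|^2\le t|w|^2$. The integrand is therefore at least $t\mathcal E$ plus
\[
\tfrac23|\xi|^2+\tfrac{10}3|U|^2+\re\ip{V}{\xi+\zeta}
=\tfrac56|\xi+\zeta+2U|^2+\tfrac16|\zeta|^2+\tfrac12|\xi|^2\geq0.
\]
Hence $\int_Mt\mathcal E\le0$. By \eqref{eq:norm},
\[
|D''\tau|^2+\tfrac23B(Z_+)\geq\tfrac43|Z_+|^2-\tfrac23t|Z_+|\geq-\tfrac1{12}t^2.
\]
Substituting $\sigma=\psi+5\lambda+\frac12t$, we get $\mathcal E\geq t(\frac14t+\frac23\psi-5\lambda)$, and \eqref{eq:estimate} follows.
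\end{proof}

\begin{proposition}\label{prop:dichotomy}
Suppose that $M$ is compact, $\lambda\le0$ and $\tau\not\equiv0$. Then $\psi<0$ everywhere, and
\[
\theta=\partial\log(-\psi),\qquad Q^0=0,\qquad D'\tau=0,\qquad\lambda t=0.
\]
\end{proposition}
\begin{proof}
By \eqref{eq:estimate}, the open set $O=\{\psi<0\}$ is nonempty. As in \cite[\S3]{CZ}, we test \eqref{eq:scalar} against $v=\max\{-\psi,0\}$. Let $F\geq0$ be the right side of \eqref{eq:scalar}. Give $v$ weight $(1,1)$ and apply \eqref{eq:stokes} to the Lipschitz form $vD'\psi$. Both $v$ and $dv$ vanish almost everywhere outside $O$, so
\[
\int_O\bigl(vF+|D'\psi|^2\bigr)=0.
\]
On $O$ we thus have $F=0$ and $d\log(-\psi)=\theta+\bar\theta$. The last form is bounded, so $\psi$ cannot tend to zero along a path of finite length in $O$. Hence $O=M$, and each of the three nonnegative terms of $F$ vanishes.
\end{proof}

\section{The case \texorpdfstring{$\tau\not\equiv0$}{of nonzero trace-free torsion}}\label{sec:model}

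For a Hermitian metric in holomorphic coordinates, let $\hat\Gamma^\ell_{ik}=\frac12(\Gamma^\ell_{ik}+\Gamma^\ell_{ki})$ be the symmetric part of the Chern connection. We will use three elementary formulas:
\begin{equation}\label{eq:hat}
\begin{gathered}
\partial_{\bar j}\hat\Gamma^\ell_{ik}=-\tfrac12\bigl(R_{i\bar jk}{}^\ell+R_{k\bar ji}{}^\ell\bigr),\qquad
\hat\Gamma^k_{ik}=\partial_i\log\det g+\theta_i,\\
\hat\Gamma^\ell_{ik}(e^fg)=\hat\Gamma^\ell_{ik}(g)+\tfrac12(f_i\delta^\ell_k+f_k\delta^\ell_i).
\end{gathered}
\end{equation}

We first describe the models. The next lemma is a Hermitian version of the classical fact that the Killing one-forms of flat projective three-space form a copy of $\Lambda^2(\C^4)^*$. Let $e_0,\dots,e_3$ be the standard basis of $\C^4$, and put $x=e_0+\sum z_ie_i$.

\begin{lemma}\label{lem:model}
A Hermitian metric $g_0$ on a domain in $\C^3$ has $\hat\Gamma=0$ if and only if $g_0=G(x\wedge dx,x\wedge dx)$ for a Hermitian form $G$ on $\Lambda^2\C^4$. The form $G$ is unique, and the following hold.
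\begin{enumerate}
\item[(a)] The metric $g_0$ has $H=0$ and $R=K$. The form $K$ is equivalent to the restriction of $-G$ to the $G$-orthogonal complement of $x\wedge\C^4$. In particular its rank and signature are constant.
\item[(b)] The metric $g_G$ equals $g_0/\det g_0$. It is balanced and satisfies \eqref{eq:hyp0} with $\alpha=\frac12\rho$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $g_{k\bar\ell}$ for the coefficients of $g_0$. The equation $\hat\Gamma=0$ says that $\partial_ig_{k\bar\ell}$ is skew in $i,k$. Then $\partial_p\partial_ig_{k\bar\ell}$ is symmetric in $p,i$ and skew in $i,k$, so it vanishes. The conjugate equations hold as well. Hence $g_{k\bar\ell}$ is a polynomial of degree at most one in $z$ and at most one in $\bar z$. By the skew-symmetry, $g_0$ is a constant Hermitian combination of the six forms $dz_k$ and $z_idz_k-z_kdz_i$. These are the components of $x\wedge dx$. They are holomorphic and linearly independent over $\C$, so $G$ is unique.

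Conversely, suppose $g_{k\bar\ell}=G(x\wedge e_k,x\wedge e_\ell)$. Then
\[
\partial_ig_{k\bar\ell}=G(e_i\wedge e_k,x\wedge e_\ell),\qquad
\partial_i\partial_{\bar j}g_{k\bar\ell}=G(e_i\wedge e_k,e_j\wedge e_\ell).
\]
The first expression is skew in $i,k$, so $\hat\Gamma=0$. Let $\pi$ be the $G$-orthogonal projection onto the complement of $x\wedge\C^4$. The coordinate formula for the Chern curvature gives
\[
R_{i\bar jk\bar\ell}=-G\bigl(\pi(e_i\wedge e_k),\pi(e_j\wedge e_\ell)\bigr),
\]
which proves (a).

Taking $v_i=e_i$ in \eqref{eq:model} gives $g_G=e^fg_0$ with $f=-\log\det g_0$. By \eqref{eq:hat}, the metric $g_0$ has $\theta=\partial f$, and its first Ricci tensor is $f_{i\bar j}$. By \eqref{eq:conf}, $g_G$ has $\theta=0$, $\alpha=-f_{i\bar j}$ and $\rho=-2f_{i\bar j}$.
\end{proof}

\begin{proposition}\label{prop:uniformization}
Suppose that $M$ is compact, $\lambda\le0$ and $\tau\not\equiv0$. Then $\lambda\equiv0$, and the metric $-\psi g$ is as in Theorem~\ref{thm1}\,{\rm(iii)}.
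\end{proposition}
\begin{proof}
Replace $g$ by $-\psi g$. By Proposition~\ref{prop:dichotomy} and \eqref{eq:conf}, we now have
\[
\theta=0,\qquad T=\tau,\qquad\nabla'T=0,\qquad Q^0=0,\qquad\lambda t=0.
\]
The conjugate of $T$, regarded through the metric as a section of $\Lambda^2E\otimes E^*$, is holomorphic. Hence $\{t\neq0\}$ is dense, and $\lambda\equiv0$. In particular $\fa=0$.

\step{Step 1. The tensor $Q$ vanishes.}
Compare \cite[Lemma~9]{CZ}. In a unitary frame take $j=\ell=3$, $i=k=1$ and $p=2$ in \eqref{eq:second}. Only $Q$ contributes when the two barred indices agree. By \eqref{eq:Q0} with $Q^0=0$, the components $Q_{i\bar3k\bar3}$ with $i,k\le2$ vanish. The same is true for every covariant derivative of $Q$, since it has the same algebraic form. So the left side of \eqref{eq:second} is zero, and
\[
0=\tau^3_{12}Q_{3\bar31\bar3}=-\tfrac23\B_{33}\gamma_{1\bar3}.
\]
At a point where $\tau\ne0$, the symmetric matrix $\B$ has $\B_{33}\ne0$ in a dense set of unitary frames. Thus $\gamma_{1\bar3}=0$ in all unitary frames there, so $\gamma$ is a multiple of $I$. Being trace-free, it is zero. By density $Q\equiv0$.

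\step{Step 2. A flat projective structure.}
In a unitary frame, $T(u,v)=\B(u\times v)$ with the complex bilinear cross product. For symmetric $\B$ one has $\B(\B p\times y)=p\times(\adj\B)y$; this is standard when $\B$ is invertible and follows by continuity otherwise. Therefore
\[
T(T(u,v),y)=\mathsf b(u,y)v-\mathsf b(v,y)u,
\]
where $\mathsf b$ is the symmetric bilinear form with matrix $\adj\B$. In particular $T$ satisfies the Jacobi identity.

Write $T_u=T(u,\cdot)$. The Chern connection has no $(2,0)$ curvature, and $\nabla'T=0$. So the curvature of $\hat\Gamma$, that is, of $\nabla_u-\frac12T_u$, in $(1,0)$ directions is
\[
\hat R(u,v)y=-\tfrac12T_{T(u,v)}y+\tfrac14[T_u,T_v]y=\tfrac14\bigl(\mathsf b(v,y)u-\mathsf b(u,y)v\bigr).
\]
The projective Weyl tensor of a curvature tensor of this form is zero. The Weyl tensor is unchanged when a \emph{trace term} $\beta_i\delta^\ell_k+\beta_k\delta^\ell_i$ is added to $\hat\Gamma^\ell_{ik}$. This holds for any smooth functions $\beta_i$, since the verification involves only the derivatives $\partial/\partial z_i$.

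Locally choose a real $f$ with $f_{i\bar j}=\alpha_{i\bar j}$. The curvature of $e^fg$ is $\RR_{i\bar jk}{}^\ell=K_{i\bar jk}{}^\ell$, which is skew in $i,k$. By \eqref{eq:hat}, $\hat\Gamma(e^fg)$ is a holomorphic torsion-free connection with zero Weyl tensor.

We now apply Weyl's theorem in its holomorphic form (see \cite{MM}). In dimension at least three, such a connection equals a trace term in suitable local holomorphic coordinates, and any two such coordinate systems differ by a projective transformation. By \eqref{eq:hat}, these are exactly the coordinates in which $\hat\Gamma(g)$ is a trace term. They form a projective atlas on $M$. Let $\operatorname{dev}:\widetilde M\to\CP^3$ be its developing map.

\step{Step 3. The metric.}
In one of these charts, the trace formula in \eqref{eq:hat} and $\theta=0$ give
\[
\hat\Gamma^\ell_{ik}(g)=\tfrac14(\delta^\ell_k\partial_i+\delta^\ell_i\partial_k)\log\det g.
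\]
So $g_0=(\det g)^{-1/2}g$ has $\hat\Gamma=0$, and $g=g_0/\det g_0$. By Lemma~\ref{lem:model}, $g=g_G$ in this chart for a unique $G$.

The construction \eqref{eq:model} is equivariant under $SL(4,\C)$. Hence near each point of $\widetilde M$ we have $g=\operatorname{dev}^*g_G$ for a unique $G$. This form is locally constant, hence constant. Thus $\operatorname{dev}$ is a holomorphic local isometry from the complete manifold $\widetilde M$ into a component of $\Omega_G$. Such a map is a covering. Finally, $g$ is not K\"ahler because $\tau\not\equiv0$.
\end{proof}

\section{Proof of Theorems \ref{thm1} and \ref{thm2}}\label{sec:conclusion}

\begin{proof}[{\bf Proof of Theorem~\ref{thm2}}]
Since $\lambda\not\equiv0$, Proposition~\ref{prop:uniformization} gives $\tau\equiv0$. So $g$ is locally conformally K\"ahler.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{thm1}}]
Assume \eqref{eq:hyp0}. If $\tau\not\equiv0$, Proposition~\ref{prop:uniformization} gives (iii).

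Suppose $\tau\equiv0$, and let $g'$ be a local K\"ahler metric conformal to $g$. It satisfies \eqref{eq:hyp0} with a closed tensor $\alpha'$. By polarization,
\[
4R'_{i\bar jk\bar\ell}=\alpha'_{i\bar j}\delta_{k\ell}+\alpha'_{k\bar\ell}\delta_{ij}+\alpha'_{i\bar\ell}\delta_{kj}+\alpha'_{k\bar j}\delta_{i\ell}.
\]
Thus $g'$ has zero Bochner tensor. Taking traces gives $\alpha'=\frac45\rho'-\frac1{10}s'g'$, where $s'=\tr\rho'$. Since $\alpha'$ and $\rho'$ are closed, $s'$ is constant. By Matsumoto--Tanno \cite{MT} (see also \cite{Bryant}), a K\"ahler metric with zero Bochner tensor and constant scalar curvature is locally a complex space form, or a product of two of them with curvatures $c$ and $-c$.

The metrics $g'$ agree on overlaps up to constant factors. If they are not flat, normalize them by $|R'|=1$. They then patch to a global K\"ahler metric, and (i) holds. If they are flat, they define a similarity structure on $M$ with holomorphic charts. By Fried's theorem \cite{Fried} (see also \cite{Vaisman}), a similarity structure on a closed manifold is either Euclidean, or its developing map covers the complement of a point fixed by the holonomy. These two cases give (i) and (ii), respectively.

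Conversely, the products in (i) satisfy \eqref{eq:hyp0} with the parallel tensor $\alpha=c(g_1-g_2)$, where $g_1,g_2$ are the metrics of the factors. The space forms satisfy it with $\alpha=cg$. The metrics in (ii) are locally conformal to the flat metric. Case (iii) is covered by Lemma~\ref{lem:model}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:flat}]
We may assume $M$ connected. Write $g=e^ug_1$ with $g_1$ as in Theorem~\ref{thm1}. By \eqref{eq:conf}, the tensor $\alpha_1$ of $g_1$ equals $u_{i\bar j}$. So $\alpha_1\le0$ at a maximum of $u$, and $\alpha_1\geq0$ at a minimum.

In case (i), $\alpha_1$ is parallel, so it vanishes and $g_1$ is flat. Case (ii) cannot occur, because there $\alpha_1=\partial_i\partial_{\bar j}\log|z|^2$ is semipositive and nowhere zero.

In case (iii), $\theta=0$ and $Q=0$, so Lemma~\ref{lem:differential} gives $\kappa=-\alpha_1$. We finish with the signature argument of \cite[\S4]{CZ}. By \eqref{eq:K}, the eigenvalues of $\kappa$ are the pairwise sums of the three eigenvalues $K_{i\bar ik\bar k}$, $i<k$, of $K$ in a frame diagonalizing $\kappa$. If $K\ne0$ and $\kappa\geq0$, then $K$ has more positive than negative eigenvalues. If $K\neq0$ and $\kappa\le0$, it has fewer. The rank and signature of $K$ are constant by Lemma~\ref{lem:model}, so $K\equiv0$. Then $\alpha_1=0$ and $g_1$ is Chern flat.

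In every case that occurs, $u_{i\bar j}=0$. Hence $u$ is constant and $g$ is Chern flat.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:mixed}]
Suppose that \eqref{eq:hyp0} holds with $\alpha=\mu\rho$. Then $g=e^ug_1$ with $g_1$ as in (iii). By \eqref{eq:conf} and Lemma~\ref{lem:model}(b), the equation $\alpha=\mu\rho$ becomes
\[
(\tfrac12-\mu)\rho_1=(1-3\mu)u_{i\bar j}.
\]
If $\mu=\frac12$, this says that $u$ is constant. A constant multiple of $g_G$ is again of the form \eqref{eq:model}, so $g$ is as in (iii).

If $\mu\ne\frac12$, then $\rho_1$ is $\partial\bp$-exact, and hence so is $\alpha$. Thus $g=e^vg_2$, where $g_2$ has $H=0$ and is Chern flat by Corollary~\ref{cor:flat}. For such a metric, $\alpha=-v_{i\bar j}$ and $\rho=-3v_{i\bar j}$. So $\alpha=\mu\rho$ holds exactly when $\mu=\frac13$ or $v$ is constant. These computations also prove the converse statements.
\end{proof}

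We close with examples of case (iii), and with the limits of the method.

\begin{remark}\upshape
By Lemma~\ref{lem:model}(a), $K=0$ exactly when $G$ has rank three. For $g_G$ we have $\alpha=-\kappa$, so this is also the condition for $g_G$ to be Chern flat. If $g_G$ is K\"ahler, then $Z=0$ by \eqref{eq:norm}, and so $K$ is a multiple of the metric on $\Lambda^2E$. This criterion shows that the following compact examples are neither K\"ahler nor Chern flat.

(1) Let $G$ be diagonal in the basis $e_i\wedge e_j$, with entries $a_{ij}>0$. Then $\Omega_G=\CP^3$. At $[e_0]$ the eigenvalues of $K$ are proportional to $a_{12}a_{03}$, $a_{13}a_{02}$ and $a_{23}a_{01}$. We get an example whenever these three numbers are not all equal. When all $a_{ij}=1$, $g_G$ is the Fubini--Study metric; compare the complete nonflat metrics with $H=0$ in \cite{CCN}.

(2) Write $\C^4=V_1\oplus V_2$ with $V_i=\C^2$, and let $G$ be the squared norm of the component in $V_1\otimes V_2$. Then $\Omega_G$ is the complement of the two lines $\mathbb P(V_i)$. The matrix $\operatorname{diag}(2,2,\frac12,\frac12)$ preserves $g_G$, and the quotient by the group it generates is a compact threefold. Here $G$ has rank four, so $K$ has rank one.
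\end{remark}

\begin{remark}\upshape
The argument depends on Lemma~\ref{lem:algebra}. In higher dimensions, $K$ has a trace-free part and the two contractions of $\tau\otimes\bar\tau$ in \eqref{eq:AB} are independent. The analogue of \eqref{eq:key} then contains further terms that we cannot control, so we obtain no result on Conjecture~\ref{conj1} in dimensions four to six. In dimension three, we do not know whether the sign condition in Theorem~\ref{thm2} is needed. We also do not know whether $\alpha$ in \eqref{eq:hyp0} must be closed when $M$ is compact and $\tau\not\equiv0$.
\end{remark}

\end{document}
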